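\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title[$\bb$-adic Halton sequences]{Discrepancy bounds for $\bb$-adic Halton sequences without loss in the dimension}
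\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thuswaldner estimated the discrepancy of $\bb$-adic Halton sequences whose bases are $m$-bonacci numbers. His estimate needs a linear independence hypothesis, and its exponent deteriorates with every additional base. We remove the hypothesis and prove the bound $N^{-\kappa+\eps}$, where $\kappa$ is the least of certain explicit exponents attached to the individual bases. The same bound holds for all bases with $\beta^m=a(\beta^{m-1}+\dots+1)$, units or not, whenever the sequence is equidistributed at all. For the golden mean and the tribonacci number we improve the exponent from $0.30221$ to $1/2-\eps$. The proofs combine estimates for commutators of words with Fourier analysis on compact groups and the $p$-adic Subspace Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $a,m\ge1$ be integers with $(a,m)\ne(1,1)$, and put
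\[
G_k=(a+1)^k\quad(0\le k<m),\qquad G_k=a(G_{k-1}+\dots+G_{k-m})\quad(k\ge m).
\]
Every $n\in\N=\{0,1,\dots\}$ has a unique expansion $n=\sum_k\eps_k(n)G_k$ with digits in $\{0,\dots,a\}$ in which no $m$ consecutive digits equal $a$. The polynomial $X^m-a(X^{m-1}+\dots+1)$ is the minimal polynomial of a Pisot number $\beta=\beta(a,m)$ (see \cite{Brauer}). For $m=1$ this is the integer $a$, and for $a=1$ it is the \emph{$m$-bonacci number} $\varphi_m$. The \emph{$\beta$-adic van der Corput sequence} and, for $\bb=(\beta_1,\dots,\beta_s)$ with $\beta_i=\beta(a_i,m_i)$, the \emph{$\bb$-adic Halton sequence} are
\[
V_\beta(n)=\sum_{k\ge0}\eps_k(n)\beta^{-k-1},\qquad H_{\bb}(n)=(V_{\beta_1}(n),\dots,V_{\beta_s}(n)).
\]
We are interested in the \emph{star discrepancy}
\[
D_N(H_{\bb})=\sup_{0<x_1,\dots,x_s<1}\Big|\frac1N\#\{0\le n<N: V_{\beta_i}(n)<x_i\text{ for all }i\}-x_1\cdots x_s\Big|.
\]

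For pairwise coprime integer bases Halton \cite{Halton} proved $D_N\ll(\log N)^s/N$. For $s=1$ the bound $D_N\ll\log N/N$ goes back to Barat and Grabner \cite{BG} and Ninomiya \cite{Ninomiya}. Hofer, Iac\`o and Tichy \cite{HIT} studied equidistribution for several bases $\beta(a_i,m_i)$ by ergodic methods, which give no rate. Drmota \cite{Drmota} obtained $D_N\ll N^{-1+\eps}$ when one base is $\varphi_2$ and the others are pairwise coprime integers. For several irrational bases the best estimate known to us is due to Thuswaldner \cite[Theorem~5.1]{Thus}. If $\beta_i=\varphi_{m_i}$ and the numbers $1$, $\beta_i^k$ ($1\le k<m_i$) are linearly independent over $\Q$, he shows that
\begin{equation}\label{eq:old}
D_N(H_{\bb})\ll N^{-\kappa_0+\eps},\qquad \kappa_0=\frac{\min_i(m_i-1-d_i)}{(m_1-1)+\dots+(m_s-1)},
\end{equation}
where $d_i$ is the box counting dimension of the boundary of the Rauzy fractal of $\beta_i$. In \cite[Section~6]{Thus} he asks for better estimates, for the non-unit bases $\beta(a,m)$, and for generalizations of Drmota's hybrid case.

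We contribute to all three questions. For $m\ge2$ let $\rho=\rho(a,m)$ be the product of the three largest numbers among the $m+1$ moduli of the roots of
\begin{equation}\label{eq:poly}
X^{m+1}-(a+1)X^m-a,
\end{equation}
and let $\rho(a,1)=1$. Put
\[
\kappa(a,m)=1-\frac{\log\rho(a,m)}{\log\beta(a,m)}.
\]
We will see that $0<\kappa(a,m)\le1$. Our main result (Theorem~\ref{thm:main}) characterizes the vectors $\bb$ for which $H_{\bb}$ is equidistributed and shows that all of them satisfy
\[
D_N(H_{\bb})\ll N^{-\min_i\kappa(a_i,m_i)+\eps}.
\]
For distinct $m$-bonacci numbers no hypothesis remains (Corollary~\ref{cor:bonacci}), and the method improves \eqref{eq:old} for every choice of $s\ge2$ bases (Remark~\ref{rem:compare}). Since $\kappa(1,2)=\kappa(a,1)=1$, Drmota's bound is a special case. For $\bb=(\varphi_2,\varphi_3)$, where \eqref{eq:old} gives $N^{-0.30221}$, an additional argument yields $N^{-1/2+\eps}$ (Theorem~\ref{thm:trib}).

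The plan of passing to a rotation and applying the Subspace Theorem is taken from \cite{Drmota,Thus}, and the use of the $p$-adic version for non-units was proposed in \cite{Thus}. Our gain comes from treating each coordinate at its own scale, in the manner of Smolyak \cite{Smolyak}, with neighborhoods adapted to the substitution.

\section{Preliminaries}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. Throughout, $N\ge2$. Implied constants may depend on the bases and on the auxiliary exponents $\eps$ and $M$, but on nothing else. In this section and the next one, $\beta=\beta(a,m)$ is fixed and $\alpha_2,\dots,\alpha_m$ are its other conjugates.

Consider the substitution $\sigma(i)=1^a(i+1)$ for $i<m$, $\sigma(m)=1^a$, on the alphabet $\{1,\dots,m\}$. Let $u=u_0u_1\dots$ be its fixed point and $w_k=\sigma^k(1)$. Then $|w_k|=G_k$, and
\begin{equation}\label{eq:words}
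\sigma^k(i)=w_{k-1}^a\cdots w_{k-m+i-1}^a\quad(k\ge m),\qquad u_0\dots u_{n-1}=\cdots w_1^{\eps_1(n)}w_0^{\eps_0(n)}.
\end{equation}
The second formula is the Dumont--Thomas expansion \cite{DT}.

The incidence matrix $B$ of $\sigma$ has the eigenvector $\mathbf u=(a\beta^{-1},\dots,a\beta^{-m})$ for $\beta$ and the conjugate eigenvectors $\mathbf u^{(l)}$ for $\alpha_l$. The coordinates of $\mathbf u$ form a basis of $\Q(\beta)$, and $\mathbf 1\cdot\mathbf u=\mathbf 1\cdot\mathbf u^{(l)}=1$ for $\mathbf 1=(1,\dots,1)$. Let $\HH\subset\R^m$ be the contracting hyperplane of $B$, with a Euclidean norm for which $B$ is a contraction, and let $\pi_c$ be the projection along $\mathbf u$ onto $\HH$. The abelianization of $u_0\dots u_{n-1}$ is $\mathbf y_n=\sum_k\eps_k(n)B^k\mathbf e_1$, so the points $\pi_c\mathbf y_n$ are bounded. Put $A=B^m=a(I+B+\dots+B^{m-1})$. As $|\det B|=a$, the integer matrix $A/a$ is unimodular, and
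\begin{equation}\label{eq:A}
A^j\Z^m=a^j\Z^m\qquad(j\ge0).
\end{equation}

Let $P_k$ be the set of all $n\in\N$ whose $k$ lowest digits vanish. Its elements are the numbers
\begin{equation}\label{eq:Pk}
|\sigma^k(u_0\dots u_{n-1})|=\mathbf 1\cdot B^k\mathbf y_n=\sum_l\eps_l(n)G_{l+k}=\beta^kn+O(\beta^k)\qquad(n\in\N).
\end{equation}
A \emph{cylinder of level $k\ge1$} is a set $\nu+P_k$ with $0\le\nu<aG_{k-1}$. For $0<x<1$ let $f_x$ be the characteristic function of $\{n\in\N:V_\beta(n)<x\}$. The following facts are standard.

\begin{lemma}\label{lem:cyl}
Let $K\ge0$. The set $\{n:V_\beta(n)<x\}$ is the disjoint union of at most $a$ cylinders of each level $1,\dots,K$ and a subset of $\nu^*+P_K$ for some $\nu^*\in\N$. Moreover, $\sum_{n<N}f_x(n)=Nx+O(\log N)$.
\end{lemma}

\begin{proof}
Let $c_0c_1\dots$ be the greedy $\beta$-expansion of $x$. By Parry's criterion \cite{Parry}, $\eps_0(n)\eps_1(n)\dots$ is the greedy $\beta$-expansion of $V_\beta(n)$. Thus $V_\beta(n)<x$ if and only if this string begins with $c_0\dots c_{k-2}c$ for some $k\ge1$ and $c<c_{k-1}$. Since $c<a$, such a beginning does not restrict the later digits, and it defines a cylinder of level $k$. The cylinders of level $k>K$ lie in $\sum_{l<K}c_lG_l+P_K$. By \eqref{eq:Pk}, a cylinder of level $k$ has $N\beta^{-k}+O(1)$ elements below $N$. The last assertion follows on taking the least $K$ with $G_K\ge N$.
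\end{proof}

We now define the rotation associated with $\beta$ (cf.\ \cite{Rauzy}, and \cite{Siegel} for non-units). Let $\Z_a=\varprojlim\Z/a^j\Z$, which is trivial for $a=1$, and let $\iota:\Z^m\to\HH\times\Z_a^m$ be given by $\iota(\mathbf y)=(\pi_c\mathbf y,\mathbf y)$. The group $\mathcal L=\{\mathbf y\in\Z^m:\mathbf 1\cdot\mathbf y=0\}$ is mapped isomorphically onto a lattice of $\HH$ by $\pi_c$. Hence
\[
\T=(\HH\times\Z_a^m)/\iota(\mathcal L)
\]
is a compact group, which we equip with its Haar probability measure. If $\gamma\in\T$ is the class of $\iota(\mathbf e_1)$, then $\iota(\mathbf y)$ has the class $(\mathbf 1\cdot\mathbf y)\gamma$.

The characters of $\HH\times\Z_a^m$ are $(\mathbf h,\mathbf t)\mapsto e(\mathbf w\cdot\mathbf h)e(\mathbf r\cdot\mathbf t)$, where $\mathbf w\in\R^m$, $\mathbf w\cdot\mathbf u=0$, and $\mathbf r\in\Z[1/a]^m$ is determined modulo $\Z^m$. Such a character is trivial on $\iota(\mathcal L)$ if and only if $\mathbf r$ can be chosen with $\mathbf w+\mathbf r=\theta\mathbf 1$ for some $\theta\in\R$. In this case $\theta=\mathbf r\cdot\mathbf u$. So the characters $\chi_\theta$ of $\T$ are indexed by $\Theta/\Z$, where
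\[
\Theta=\{\mathbf r\cdot\mathbf u:\mathbf r\in\Z[1/a]^m\}\subset\Q(\beta),\qquad\text{and}\qquad\chi_\theta(n\gamma)=e(n\theta).
\]
In particular $(n\gamma)_{n\ge0}$ is equidistributed in $\T$. For $\theta=\mathbf r\cdot\mathbf u\in\Theta$, with conjugates $\theta^{(l)}=\mathbf r\cdot\mathbf u^{(l)}$, put
\[
|\theta|_j=\max\big(1,\max_l|\theta^{(l)}-\theta|\,|\alpha_l|^{mj}\big)\quad\text{if }\mathbf r\in a^{-j}\Z^m,
\]
and $|\theta|_j=\infty$ otherwise. This depends only on $\theta$ modulo $1$, and $|\theta-\theta'|_j\le|\theta|_j+|\theta'|_j$.

Finally, let $\U_j(c)\subset\T$ be the image of $A^j\{\mathbf h\in\HH:|\mathbf h|<c\}\times a^j\Z_a^m$. These sets are open, symmetric and decreasing in $j$, and $\U_j(c)+\U_j(c')\subset\U_j(c+c')$. Since $|\alpha_2\cdots\alpha_m|=a/\beta$, the measure of $\U_j(c)$ is $O(\beta^{-mj})$ for fixed $c$.

\section{$\beta$-adic van der Corput sequences and group rotations}

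We show that $f_x(n)$ is a locally constant function of $n\gamma$ outside a small set. The size of this set is governed by a third exterior power. Exterior powers of substitutions were used to describe boundaries of Rauzy fractals by Sano, Arnoux and Ito \cite{SAI}.

\begin{lemma}\label{lem:rho}
We have $1\le\rho<\beta$. Let $m\ge2$, and let numbers $\psi_{p,q,r}\ge0$ be given for $p>q>r\ge0$ with $p-r\le m$. Put $\psi_{p,p,r}=0$ and suppose that
\begin{equation}\label{eq:psi}
\psi_{l+1,q,r}\le(a+1)\psi_{l,q,r}+a\psi_{q,r,l-m}\qquad(l\ge q>r>l-m\ge0).
\end{equation}
If $\psi_{p,q,r}\ll1$ for $p\le m$, then $\psi_{p,q,r}\ll\rho^p$ for all $p$.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. With equality, \eqref{eq:psi} defines a nonnegative matrix $J$ that maps the values with indices in $[l-m,l]$ to those with indices in $[l-m+1,l+1]$. The $3\times3$ minors of three solutions of $Y_{l+1}=(a+1)Y_l+aY_{l-m}$ obey the same rule, because a cyclic permutation of three rows is even. So $J$ is the third exterior power of the companion matrix of \eqref{eq:poly}. This polynomial is negative at its critical points $0$ and $m(a+1)/(m+1)$, so its roots are simple. Hence $J$ is diagonalizable with spectral radius $\rho$, which gives the estimate. The moduli of all the roots have product $a$, so $\rho\ge1$.

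Now take $\psi_{p,q,r}=\beta^p-\beta^q$. From $\beta^{l+1}=(a+1)\beta^l-a\beta^{l-m}$ we get
\[
\psi_{l+1,q,r}=(a+1)(\beta^l-\beta^q)+a(\beta^q-\beta^{l-m})>(a+1)\psi_{l,q,r}+a\psi_{q,r,l-m}.
\]
Thus the positive vector $\psi$ of initial values satisfies $J^m\psi<\beta^m\psi$ in every coordinate, and $\rho<\beta$.
\end{proof}

Let $\tau:\{1,\dots,m\}^*\to\{0,1\}^*$ be a morphism such that each $\tau(i)$ contains exactly one $1$. For a word $w$ with $\tau(w)=t_0t_1\dots$ define the polynomials
\[
S(w)=\sum_nt_nz^n,\qquad U(w)=1-z^{|\tau(w)|}.
\]
Both $Y=S$ and $Y=U$ satisfy
\begin{equation}\label{eq:cocycle}
Y(vw)=Y(v)+z^{|\tau(v)|}Y(w).
\end{equation}
We abbreviate $S_l=S(w_l)$, $U_l=U(w_l)$, $z_l=1-U_l$ and $W_{p,q}=S_pU_q-S_qU_p$.

\begin{lemma}\label{lem:comm}
For all letters $i,i'$ the words $\tau\sigma^l(ii')$ and $\tau\sigma^l(i'i)$ differ in $O(\rho^l)$ positions, uniformly in $\tau$.
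\end{lemma}

\begin{proof}
We may assume $l\ge m\ge2$. Let $\|\cdot\|_1$ be the sum of the moduli of the coefficients of a polynomial. We have $S(vw)-S(wv)=S(v)U(w)-S(w)U(v)$. By \eqref{eq:words} and \eqref{eq:cocycle} it therefore suffices to prove $\|W_{q,r}\|_1\ll\rho^l$ for $q,r\in[l-m,l]$.

Write $[c]_l=1+z_l+\dots+z_l^{c-1}$. For a sequence $Y$ of polynomials and $l\ge m$ put
\[
\partial_lY=Y_l-\sum_{i=1}^m(z_{l-1}\cdots z_{l-i+1})^a\,[a]_{l-i}\,Y_{l-i}.
\]
Then $\partial_lS=\partial_lU=0$. Since $z_{l+1}=(z_l\cdots z_{l-m+1})^a$, every $Y$ satisfies
\begin{equation}\label{eq:three}
\partial_{l+1}Y-z_l^a\,\partial_lY=Y_{l+1}-[a+1]_lY_l+z_{l+1}[a]_{l-m}Y_{l-m}.
\end{equation}
Define $R$ by $R_0=\dots=R_{m-1}=0$, $R_m=1$, and the vanishing of \eqref{eq:three} for $Y=R$. Then each $\partial_lR$ is a power of $z$.

Let $\Psi_{p,q,r}$ be the determinant with the rows $(S_k,U_k,R_k)$ for $k=p,q,r$. The right hand side of \eqref{eq:three} vanishes for $S$, $U$ and $R$, so the numbers $\|\Psi_{p,q,r}\|_1$ satisfy \eqref{eq:psi}. Their initial values are bounded, because $\|S_k\|_1=G_k$ and $\|U_k\|_1=2$. By Lemma~\ref{lem:rho} they are $O(\rho^l)$ for indices in $[l-m,l]$. Applying $\partial_l$ to the sequence $p\mapsto\Psi_{p,q,r}$ turns the first row into $(0,0,\partial_lR)$ and gives $(\partial_lR)W_{q,r}$. Hence $\|W_{q,r}\|_1\ll\rho^l$.
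\end{proof}

For a cylinder $\nu+P_k$ we have $\nu<aG_{k-1}\le|\sigma^k(i)|$. By \eqref{eq:Pk} its characteristic sequence is $\tau(u)$, where
\begin{equation}\label{eq:tau}
\tau(i)=0^\nu\,1\,0^{|\sigma^k(i)|-\nu-1}.
\end{equation}

\begin{proposition}\label{prop:local}
There is a constant $C$ with the following property. For all $x\in(0,1)$ and $j\ge0$ there is a set $E_j\subset\Z$ with $\#E_j\ll(j+1)\rho^{mj}$ such that, for every $y\in\T$ outside
\[
Z_j=E_j\gamma+\U_j(C),
\]
the function $f_x$ is constant on $\{n\in\N:n\gamma\in y+\U_j(1)\}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cyl} with $K=mj$. For each of the resulting cylinders $\nu+P_k$ put $t_i=\tau\sigma^{K-k}(i)$, with $\tau$ as in \eqref{eq:tau}. Let $E_j$ consist of $\nu^*$ and of all positions at which $t_it_{i'}$ and $t_{i'}t_i$ differ, for any of these cylinders and any $i,i'$. Lemma~\ref{lem:comm} gives the bound for $\#E_j$.

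Suppose that $(n'-n)\gamma\in\U_j(2)$ and $f_x(n)\ne f_x(n')$. It suffices to show that $n\gamma\in E_j\gamma+\U_j(C-1)$ for a suitable $C$. If $n$ or $n'$ lies in $\nu^*+P_K$, this follows from \eqref{eq:A}, \eqref{eq:Pk} and the boundedness of the points $\pi_c\mathbf y_l$. Otherwise one of the cylinders has a characteristic sequence $g=t_{u_0}t_{u_1}\dots$ with $g(n)\ne g(n')$.

Put $\ell(\mathbf p)=\mathbf 1\cdot A^j\mathbf p$, so that $\ell(\mathbf e_i)=|t_i|>0$. Call the edge $\mathbf p\to\mathbf p+\mathbf e_i$ of $\Z^m$ \emph{crossing} if $\ell(\mathbf p)\le n<\ell(\mathbf p+\mathbf e_i)$. The weight of a crossing edge is the letter of $t_i$ at position $n-\ell(\mathbf p)$. Other edges have weight $0$, and reversing an edge changes the sign of its weight.

The path $\mathbf y_0,\mathbf y_1,\dots$ contains a crossing edge $\mathbf p\to\mathbf p+\mathbf e_i$ of weight $g(n)$. By \eqref{eq:A} we can write $n'-n=\ell(\mathbf v)$ with $\mathbf v\in\Z^m$ and $|\pi_c\mathbf v|<2$. The same path translated by $-\mathbf v$ then contains a crossing edge $\mathbf p'\to\mathbf p'+\mathbf e_{i'}$ of weight $g(n')$. The points $\pi_c\mathbf p$ and $\pi_c\mathbf p'$ are bounded. Moreover $\ell(\mathbf p-\mathbf p')\ll\beta^K=\ell(\mathbf u)$ and $\ell(\pi_c(\mathbf p-\mathbf p'))\ll1$. Therefore $\mathbf p-\mathbf p'$ is bounded.

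Join $\mathbf p$ and $\mathbf p'$ by monotone paths to their coordinatewise minimum. Join $\mathbf p+\mathbf e_i$ and $\mathbf p'+\mathbf e_{i'}$ by monotone paths to their coordinatewise maximum. These paths contain no crossing edge. So we obtain a closed path of weight $g(n)-g(n')\ne0$ inside a box of bounded size. It is an integer combination of boundaries of unit squares of this box, and hence one such square has a boundary of nonzero weight.

Let this square have the lowest vertex $\mathbf q$ and the directions $\mathbf e_h,\mathbf e_{h'}$. Then $t_ht_{h'}$ and $t_{h'}t_h$ differ at position $n-\ell(\mathbf q)$, so $n-\ell(\mathbf q)\in E_j$. Since $\pi_c\mathbf q$ is bounded, the class $\ell(\mathbf q)\gamma$ of $\iota(A^j\mathbf q)$ lies in $\U_j(C-1)$ if $C$ is large enough.
\end{proof}

\section{Discrepancy estimates}

We first approximate a single coordinate at all scales.

\begin{lemma}\label{lem:approx}
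Let $\beta=\beta(a,m)$ and $0<x<1$. There are a closed set $\Omega\subset\T$ of measure $x$ and continuous functions $F_j,Q_j:\T\to[0,1]$, $j\ge0$, with $Q_0=1$, such that the following holds for $\Delta_0=F_0$ and $\Delta_j=F_j-F_{j-1}$.
\begin{enumerate}
\item For $j\ge j'\ge0$ and $n\in\N$,
\[
|\Delta_{j+1}|\le Q_{j'},\qquad|\mathbf 1_\Omega-F_j|\le Q_{j'},\qquad|f_x(n)-F_j(n\gamma)|\le Q_{j'}(n\gamma).
\]
\item For every $M\ge1$ the Fourier coefficients satisfy
\[
|\widehat\Delta_j(\theta)|+|\widehat Q_j(\theta)|\ll(j+1)\,\beta^{-\kappa(a,m)mj}\,|\theta|_j^{-M}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $C$ in Proposition~\ref{prop:local} so that $Z_0=\T$. Let $\Omega$ be the closure of $\{n\gamma:f_x(n)=1\}$. The orbit $\N\gamma$ is dense. So for $y\notin Z_j$ the function $\mathbf 1_\Omega$ is constant on the open set $y+\U_j(1)$, and it equals $f_x(n)$ at each point $n\gamma$ of this set.

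Fix a smooth probability density supported in the open unit ball of $\HH$, and take its product with the Haar measure of $\Z_a^m$. Let $\omega_j$ be the image of this measure in $\T$ under $(\mathbf h,\mathbf t)\mapsto(A^j\mathbf h,a^j\mathbf t)$. It is supported in $\U_j(1)$. Put
\[
F_j=\mathbf 1_\Omega*\omega_j,\qquad Q_j=\mathbf 1_{Z_j+\U_j(1)}*\omega_j.
\]
The left hand sides in (1) are at most $1$ and vanish outside $Z_{j'}$, while $Q_{j'}=1$ on $Z_{j'}$. This proves (1).

Let $h$ be $\Delta_j$ or $Q_j$. Its support has measure $\ll(j+1)(\rho/\beta)^{mj}=(j+1)\beta^{-\kappa(a,m)mj}$. It is invariant under $\{0\}\times a^j\Z_a^m$, so $\widehat h(\theta)=0$ if $|\theta|_j=\infty$. The derivatives of each fixed order of $\mathbf h\mapsto h(y+(A^j\mathbf h,0))$ are bounded uniformly in $x,y,j$. Finally, $\chi_\theta(A^j\mathbf h,0)=e(\mathbf w\cdot A^j\mathbf h)$, where $\mathbf w\cdot A^j\mathbf u^{(l)}=(\theta-\theta^{(l)})\alpha_l^{mj}$. Now (2) follows by integrating by parts $M$ times.

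Averaging the last inequality of (1) over $n$ and using Lemma~\ref{lem:cyl} gives $|x-\int F_j|\le\int Q_j\to0$. As $\int F_j$ is the measure of $\Omega$, this measure is $x$.
\end{proof}

From now on we consider $s$ bases $\beta_i=\beta(a_i,m_i)$ and mark the associated objects with the index $i$. We call $\bb$ \emph{independent} if $a_1,\dots,a_s$ are pairwise coprime and the family consisting of $1$ and the powers $\beta_i^k$ ($1\le i\le s$, $1\le k<m_i$) is linearly independent over $\Q$. For $\bj\in\N^s$ and $\bt\in\prod_i\Theta_i/\Z$ put
\[
\Lambda(\bj)=\prod_i\beta_i^{m_ij_i},\qquad|\bt|_{\bj}=\max_i|\theta_i|_{j_i},\qquad d=\sum_i(m_i-1),\qquad\kappa=\min_i\kappa(a_i,m_i).
\]

We use the following case of the $p$-adic Subspace Theorem of Schlickewei \cite{Schl} (see also \cite[Chapter~7]{BoGu}). Let $\mathcal P$ be a finite set of primes and $\delta>0$. Let $L_1,\dots,L_n$ be linearly independent linear forms in $n\ge2$ variables with complex algebraic coefficients. Then the nonzero $\mathbf x\in\Z[1/p:p\in\mathcal P]^n$ with
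\begin{equation}\label{eq:subspace}
\prod_{k=1}^n\Big(|L_k(\mathbf x)|\prod_{p\in\mathcal P}|x_k|_p\Big)\le\Big(\max_k|x_k|\prod_{p\in\mathcal P}\max_k|x_k|_p\Big)^{-\delta}
\end{equation}
lie in finitely many proper subspaces of $\Q^n$.

\begin{lemma}\label{lem:dioph}
Let $\bb$ be independent, $\eps>0$, $T\ge1$ and $Y=T^d\Lambda(\bj)$. Then
\[
\sum_{\bt\ne0,\ |\bt|_{\bj}\le T}\frac1{\|\theta_1+\dots+\theta_s\|}\ll Y^{1+\eps}.
\]
\end{lemma}

\begin{proof}
We show for every $\eps>0$ that each $\bt$ in the sum satisfies
\begin{equation}\label{eq:sep}
\|\theta_1+\dots+\theta_s\|\gg Y^{-1-\eps}.
\end{equation}
Applied to differences, with $2T$ in place of $T$, this shows that the points $\theta_1+\dots+\theta_s$ have mutual distances $\gg Y^{-1-\eps}$ modulo $1$. The sum is then $\ll Y^{1+\eps}\log(2Y)$, which suffices.

Choose representatives $\theta_i=\mathbf r_i\cdot\mathbf u_i$ with $|\sum\theta_i|=\|\sum\theta_i\|$. Let $\mathbf x\in\Q^{d+1}$ have the coordinates $x_0=\sum_ir_{i,1}$ and $x_{i,k}=r_{i,k}-r_{i,1}$ ($2\le k\le m_i$). Since the $a_i$ are pairwise coprime, $\bt\ne0$ implies $\mathbf x\ne0$. Consider the linear forms
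\[
L_0(\mathbf x)=x_0+\sum_{i,k}x_{i,k}u_{i,k}=\sum_i\theta_i,\qquad
L_{i,l}(\mathbf x)=\sum_kx_{i,k}\big(u_{i,k}^{(l)}-u_{i,k}\big)=\theta_i^{(l)}-\theta_i .
\]
They are linearly independent, because a vector having the same scalar product with $\mathbf u_i$ and all $\mathbf u_i^{(l)}$ is a multiple of $\mathbf 1$. As $\bb$ is independent, $L_0$ vanishes at no nonzero rational point. Let $\mathcal P$ be the set of prime divisors of $a_1\cdots a_s$. Then
\begin{equation}\label{eq:bounds}
|L_{i,l}(\mathbf x)|\le T|\alpha_{i,l}|^{-m_ij_i},\qquad\prod_{p\in\mathcal P}|x_{i,k}|_p\le a_i^{j_i},\qquad\prod_{p\in\mathcal P}|x_0|_p\le\prod_ia_i^{j_i}.
\end{equation}
These $2d+1$ upper bounds are all at least $1$, and their product is $Y$.

If \eqref{eq:sep} fails, there is a sequence of data $(\bj,T,\bt)$ with $|L_0(\mathbf x)|Y^{1+\eps}\to0$. Choose a subspace $X\subset\Q^{d+1}$ of least dimension $n\ge1$ that contains $\mathbf x$ for infinitely many terms of the sequence, and keep only these terms. Parametrize $X$ by $n$ of the coordinates. Complete $L_0|_X$ to a system of $n$ independent forms on $X$ by adding $n-1$ of the $L_{i,l}$.

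For these coordinates and forms, \eqref{eq:bounds} shows that the left hand side of \eqref{eq:subspace} is at most $|L_0(\mathbf x)|Y=o(Y^{-\eps})$. For $n=1$ this contradicts the product formula. For $n\ge2$, note that the bracket on the right hand side of \eqref{eq:subspace} is $O(Y^2)$. So \eqref{eq:subspace} eventually holds with $\delta=\eps/2$, and infinitely many terms lie in a proper subspace of $X$. This contradicts the choice of $X$.
\end{proof}

Given $x_1,\dots,x_s\in(0,1)$, apply Lemma~\ref{lem:approx} in each coordinate. On $\prod_i\T_i$ consider the point $\bg=(\gamma_1,\dots,\gamma_s)$ and the product functions $\Delta_{\bj}=\prod_i\Delta_{i,j_i}$ and $Q_{\bj}=\prod_iQ_{i,j_i}$. They satisfy
\begin{equation}\label{eq:coeff}
|\widehat\Delta_{\bj}(\bt)|+|\widehat Q_{\bj}(\bt)|\ll\Lambda(\bj)^{-\kappa+\eps}\,|\bt|_{\bj}^{-M}.
\end{equation}

\begin{proposition}\label{prop:cross}
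Let $\bb$ be independent, $g(n)=\prod_if_{i,x_i}(n)$ and $\mathcal F=\sum_{\Lambda(\bj)\le N}\Delta_{\bj}$. Then each of the quantities
\[
\sum_{n<N}|g(n)-\mathcal F(n\bg)|,\qquad\Big|\sum_{n<N}\mathcal F(n\bg)-N\int\mathcal F\Big|,\qquad N\Big|\int\mathcal F-x_1\cdots x_s\Big|
\]
is $O(N^{1-\kappa+\eps})$ for every $\eps>0$.
\end{proposition}

\begin{proof}
Let $h$ be $\Delta_{\bj}$ or $Q_{\bj}$. Split its Fourier series into the ranges $T/2<|\bt|_{\bj}\le T$ with $T=1,2,4,\dots$, and take $M$ large. By \eqref{eq:coeff} and Lemma~\ref{lem:dioph} the series converges absolutely, and
\begin{equation}\label{eq:smooth}
\Big|\sum_{n<N}h(n\bg)-N\int h\Big|\le\sum_{\bt\ne0}\frac{|\widehat h(\bt)|}{\|\theta_1+\dots+\theta_s\|}\ll\Lambda(\bj)^{1-\kappa+2\eps}.
\end{equation}
Since $\mathcal F$ has $O((\log N)^s)$ terms and $\eps$ is arbitrary, this settles the second quantity.

Choose $L\ll\log N$ with $\beta_i^{m_iL}>N$ for all $i$, and write
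\[
f_{i,x_i}(n)=\sum_{j=0}^{L-1}\Delta_{i,j}(n\gamma_i)+\big(f_{i,x_i}(n)-F_{i,L-1}(n\gamma_i)\big).
\]
Give the last summand the index $L$ and multiply out. Then $g(n)-\mathcal F(n\bg)$ is the sum of the products with $\bj\in\{0,\dots,L\}^s$ and $\Lambda(\bj)>N$.

For such a $\bj$ start from $j_i'=\max(j_i-1,0)$ and lower the entries one step at a time until $\Lambda(\bj')\le N$. Then $\Lambda(\bj')\asymp N$. By Lemma~\ref{lem:approx}~(1) the product in question has modulus at most $Q_{\bj'}(n\bg)$. By \eqref{eq:coeff} and \eqref{eq:smooth}, both $N\int Q_{\bj'}$ and $\sum_{n<N}Q_{\bj'}(n\bg)$ are $O(N^{1-\kappa+2\eps})$. This settles the first quantity. The third one is bounded by expanding $\prod_i\mathbf 1_{\Omega_i}$ in the same way and integrating.
\end{proof}

\section{The main results}

\begin{theorem}\label{thm:main}
Let $\bb=(\beta_1,\dots,\beta_s)$ with $\beta_i=\beta(a_i,m_i)$, and let $\kappa=\min_i\kappa(a_i,m_i)>0$. The following assertions are equivalent.
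\begin{enumerate}
\item $H_{\bb}$ is equidistributed in $[0,1)^s$.
\item $\bb$ is independent.
\item $D_N(H_{\bb})\ll N^{-\kappa+\eps}$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bonacci}
Let $m_1,\dots,m_r\ge2$ be pairwise distinct and let $q_1,\dots,q_t\ge2$ be pairwise coprime integers, where $r\ge1$ and $t\ge0$. Then $\bb=(\varphi_{m_1},\dots,\varphi_{m_r},q_1,\dots,q_t)$ is independent, and
\[
D_N(H_{\bb})\ll N^{-\min_i\kappa(1,m_i)+\eps}\qquad\text{for every }\eps>0.
\]
\end{corollary}

\begin{theorem}\label{thm:trib}
Let $\bb=(\varphi_3,\varphi_2,q_1,\dots,q_t)$ with $t\ge0$ and pairwise coprime integers $q_i\ge2$. Then $D_N(H_{\bb})\ll N^{-1/2+\eps}$ for every $\eps>0$.
\end{theorem}

\begin{remark}\label{rem:compare}
For $a=1$ let $\mathcal R$ be the Rauzy fractal, i.e., the closure of $\{\pi_c\mathbf y_n:n\in\N\}$, and let $D=\dim_{\rm B}\partial\mathcal R$. For $m=2,3$ we have $\kappa(1,m)=1-D/(m-1)$ (see \cite{IK}). For general $m$ our bounds remain true with the larger of these two numbers in place of $\kappa(1,m)$. Since $\min_i(m_i-1-d_i)/(m_i-1)>\kappa_0$ for $s\ge2$, this improves \eqref{eq:old} whatever the values of the $d_i$ are.

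To see this, replace $A$ by $\frac12I$ in the definitions of $\U_j$ and $\omega_j$ for the coordinate in question. Accordingly, replace $|\alpha_l|^m$ by $\frac12$ and $\beta^m$ by $2^{m-1}$. Section~4 is unchanged, provided that Proposition~\ref{prop:local} now holds with $\#E_j\ll2^{j(D+\eps)}$. By \cite[Lemma~2.1 and Proposition~3.1]{Thus}, the point $n\gamma$ lies in $\nu\gamma+B^k\mathcal R$ if $n$ belongs to the cylinder $\nu+P_k$, and outside $\nu\gamma+B^k\operatorname{int}\mathcal R$ otherwise. Apply Lemma~\ref{lem:cyl} with $K\ll j+1$ so large that $B^K$ contracts $\HH$ by the factor $2^{-j}$. Then $f_x$ is constant along the orbit in each ball that avoids $(\nu^*+P_K)\gamma$ and the at most $K$ sets $\nu\gamma+B^k\partial\mathcal R$. All these sets together are covered by $O(2^{j(D+\eps)})$ balls of radius $2^{-j}$ with centers in $\Z\gamma$, as required.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
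By Proposition~\ref{prop:cross}, (2) implies (3). By Lemma~\ref{lem:rho} we have $\kappa>0$, so (3) implies (1).

Suppose that (2) fails. Then there are $\theta_i\in\Theta_i$, not all in $\Z$, with $\sum\theta_i=0$. Indeed, if a prime $p$ divides two of the $a_i$, take $1/p$ and $-1/p$ in these two coordinates. If there is a linear relation, multiply it by a suitable integer.

For $\theta\in\Theta$ the numbers $e(\theta G_k)=\chi_\theta(\iota(B^k\mathbf e_1))$ tend to $1$ at a geometric rate. Hence $n\mapsto e(n\theta)$ is a uniform limit of functions of finitely many digits of $n$, and these are step functions of $V_\beta(n)$. If (1) were true, the mean value of $\prod_ie(n\theta_i)$ would therefore be the product of the mean values of its factors. But the former is $1$ and the latter is $0$.
\end{proof}

For the corollary we need the Galois group of $\varphi_m$. The next lemma was proved for even $m$ and conjectured in general by Martin \cite{Martin}, and it was recently established by Garmi \cite{Garmi}. To keep the paper self-contained we include a short proof by the classical inertia argument for trinomials (cf.\ \cite{Osada}).

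\begin{lemma}\label{lem:galois}
For $m\ge2$ the Galois group of $f=X^m-X^{m-1}-\dots-1$ over $\Q$ is the symmetric group $\mathfrak S_m$.
\end{lemma}

\begin{proof}
The trinomial $(X-1)f=X^{m+1}-2X^m+1$ has the derivative $X^{m-1}((m+1)X-2m)$. Modulo an odd prime it therefore has at most one multiple root, and this root is double. So the normal subgroup $\Gamma$ generated by all inertia groups above odd primes is generated by transpositions.

The formula for the discriminant of a trinomial gives
\[
|\operatorname{disc}f|=\frac{2^{m+1}m^m-(m+1)^{m+1}}{(m-1)^2}.
\]
This is odd for even $m$. For $m=2t+1$ it equals $2^{m-1}c$ with $c=(m^m-(m+t^2)^{t+1})/t^2$, and $c$ is odd. For odd $t$ this is clear. For even $t$ it follows from $m^t\equiv1$ and $(m+t^2)^{t+1}\equiv m^{t+1}+t^2$ modulo $2t^2$.

Let $F$ be the subfield of $\Q(\varphi_m)$ fixed by $\Gamma$, and let $n$ be its degree. It is unramified at odd primes, and $(\operatorname{disc}F)^{m/n}$ divides $\operatorname{disc}f$. Hence $|\operatorname{disc}F|\le2^{n-1}$. Minkowski's lower bound $(\pi/4)^n(n^n/n!)^2$ exceeds $2^{n-1}$ for $n\ge2$, so $F=\Q$. Thus $\Gamma$ is transitive. A transitive group generated by transpositions is $\mathfrak S_m$.
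\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bonacci}]
Regard the compositum of the splitting fields as a rational representation of its Galois group. Let $\theta\ne0$ be an element of $\Q(\varphi_{m_i})$ of trace zero. By Lemma~\ref{lem:galois} its conjugates span a copy of the standard representation of $\mathfrak S_{m_i}$, which is irreducible and nontrivial of dimension $m_i-1$. These dimensions are distinct. So $\Q$ and the trace zero subspaces of the fields $\Q(\varphi_{m_i})$ lie in different isotypic components, and their sum is direct. Hence $\bb$ is independent and Theorem~\ref{thm:main} applies.
\end{proof}

We prepare the proof of Theorem~\ref{thm:trib} by two lemmas, in which $\beta=\varphi_3$. The proof of Lemma~\ref{lem:comm} bounds $W_{l+1,l}$ on the unit circle by $O(\rho^l)$ with $\rho=1.395\ldots$ We lower this growth rate to $\sqrt\beta=1.356\ldots$ (Recurrences for exponential sums such as \eqref{eq:tribrec} are the matrix Riesz products of \cite{BS}.)

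\begin{lemma}\label{lem:energy}
Let $|z_l|=1$, $z_{l+3}=z_{l+2}z_{l+1}z_l$ and $U_l=1-z_l$. Let $S_l\in\mathbb C$ satisfy $|S_0|,|S_1|,|S_2|\le4$ and
\begin{equation}\label{eq:tribrec}
S_{l+3}=S_{l+2}+z_{l+2}S_{l+1}+z_{l+2}z_{l+1}S_l\qquad(l\ge0).
\end{equation}
Then $W_{p,q}=S_pU_q-S_qU_p\ll\beta^{p/2}$ for $|p-q|\le3$, with an absolute constant.
\end{lemma}

\begin{proof}
Put $x_l=W_{l+1,l}/(z_1\cdots z_l)$ and $v_l=z_{l-1}x_l$. We compute at the lowest indices. This is no restriction, since shifting the given sequences only shifts $(x_l)$ and $(v_l)$ and multiplies them by a common factor of modulus one.

The sequence $U$ also satisfies \eqref{eq:tribrec}. Hence
\[
W_{3,2}=-z_2W_{2,1}-z_2z_1W_{2,0},\qquad W_{3,1}=W_{2,1}-z_2z_1W_{1,0},\qquad W_{3,0}=W_{2,0}+z_2W_{1,0}.
\]
In particular $W_{2,0}=-x_1-x_2$, and it suffices to prove $x_l\ll\beta^{l/2}$. The relation $W_{4,3}=-z_3W_{3,2}-z_3z_2W_{3,1}$ becomes
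\begin{equation}\label{eq:rel1}
x_1+x_2+x_3=z_2x_0.
\end{equation}
The identity $U_0W_{2,1}-U_1W_{2,0}+U_2W_{1,0}=0$ reads $(1-z_2)x_0+(1-z_0z_1)x_1+(1-z_1)x_2=0$. Together with \eqref{eq:rel1} it gives
\begin{equation}\label{eq:rel2}
x_0-x_3=z_1(x_2+v_1)=v_2+z_1v_1.
\end{equation}
Put $b=1/\beta$. By \eqref{eq:rel1} and \eqref{eq:rel2}, each of the four differences in
\begin{align*}
\Sigma={}&3\big(|x_1+x_2+x_3|^2-|x_0|^2\big)+\big(|x_0-x_3|^2-|x_2+v_1|^2\big)\\
&+\big(|x_0-x_3-v_2|^2-|v_1|^2\big)+(1-b)\big(|v_1|^2-|x_1|^2\big)
\end{align*}
vanishes. Let $\mathcal E$ be the Hermitian form on $\mathbb C^4$ with the matrix
\[
\begin{pmatrix}
2\beta^2+3&2\beta&2\beta-1&0\\
2\beta&4\beta^2-\beta-3&\beta^2&0\\
2\beta-1&\beta^2&2+4\beta-\beta^2&1\\
0&0&1&\beta^2-\beta
\end{pmatrix}.
\]
Its leading principal minors exceed $9$, $71$, $318$ and $420$, so $\mathcal E$ is positive definite. Comparing coefficients and using $\beta^3=\beta^2+\beta+1$, one obtains the following identity in six free variables:
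\begin{align*}
&\mathcal E(x_0,x_1,x_2,v_1)-b\,\mathcal E(x_1,x_2,x_3,v_2)+\Sigma\\
&\qquad=\beta\,\big|b^2v_2+(\beta-1)x_3-\beta x_0\big|^2+(1-b)\big|x_3+(2+b)x_2+\beta^2x_1+\beta x_0\big|^2\\
&\qquad\quad+b^2\big|x_2+(1+b)x_1+\beta x_0\big|^2 .
\end{align*}
As $\Sigma=0$, the quantity $\mathcal E(x_l,x_{l+1},x_{l+2},v_{l+1})$ grows at most by the factor $\beta$ in each step. Hence $|x_l|^2\ll\beta^l$.
\end{proof}

\begin{lemma}\label{lem:twist}
There is a constant $C$ such that, for $0<x<1$ and $\theta\in\R\setminus\Theta$,
\[
\sum_{n<N}f_x(n)e(n\theta)\ll(\log N)^3\,\Phi(\theta),\qquad\Phi(\theta)=\sum_{\xi\in\Theta/\Z,\ |\xi|_0\le C\sqrt N}\frac1{|\xi|_0\,\|\theta-\xi\|}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cyl} with the least $K$ such that $G_K\ge N$. The set $\nu^*+P_K$ contributes at most $1\le\Phi(\theta)$. Fix one of the at most $K$ cylinders $\nu+P_k$. Take $\tau$ from \eqref{eq:tau} and evaluate the polynomials of Section~3 at $z=e(\theta)$. Then $z_l=e(\theta G_{k+l})$, $|S_l|\le G_l$, and Lemma~\ref{lem:energy} applies. By \eqref{eq:words} and \eqref{eq:cocycle} the cylinder contributes at most $\sum_{l\le K-k}|S_l|$. So it suffices to prove $S_l\ll K\Phi(\theta)$ for $l\le K-k$.

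Put $L=k+l$ and $\delta_l=\max(|U_l|,|U_{l+1}|,|U_{l+2}|)$. The vectors $\mathbf e_1,B\mathbf e_1,B^2\mathbf e_1$ form a basis of $\Z^3$. On this basis the linear form $\mathbf y\mapsto\theta\,\mathbf 1\cdot B^L\mathbf y$ takes values within $O(\delta_l)$ of integers. As $B$ is unimodular, there is $\mathbf r\in\Z^3$ such that the form $\mathbf y\mapsto(\theta\mathbf 1-\mathbf r)\cdot B^L\mathbf y$ has norm $O(\delta_l)$. Evaluate it at $\mathbf u$ and $\mathbf u^{(2)}$, and recall that $|\alpha_2|=\beta^{-1/2}$. For $\xi=\mathbf r\cdot\mathbf u$ this gives
\[
|\theta-\xi|\ll\delta_l\beta^{-L},\qquad|\xi^{(2)}-\xi|\ll\delta_l\beta^{L/2}.
\]
In particular $\delta_l>0$. The map $\xi\mapsto\xi^{(2)}-\xi$ embeds $\Theta/\Z$ as a lattice in $\mathbb C$. So either $\xi\in\Z$, or $|\xi|_0\ll\delta_l\beta^{L/2}\ll\sqrt N$. Accordingly,
\[
\text{(a)}\quad\beta^L/\delta_l\ll\Phi(\theta)\qquad\text{or}\qquad\text{(b)}\quad\beta^{L/2}/\delta_l^2\ll\Phi(\theta).
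\]

Choose $l^*\in\{l,l+1,l+2\}$ with $|U_{l^*}|=\delta_l$, and put $\lambda_l=S_{l^*}/U_{l^*}$. In case (a) the trivial bound gives $|\lambda_l|+|S_l|\ll\Phi(\theta)$. In case (b) Lemma~\ref{lem:energy} gives
\[
|S_l-\lambda_lU_l|=|W_{l,l^*}|/\delta_l\ll\Phi(\theta).
\]
In this case we also have $\lambda_0\ll1/\delta_0\ll\Phi(\theta)$ if $l=0$. If $l\ge1$, then $\delta_l\le3\delta_{l-1}$, and therefore
\[
|\lambda_l-\lambda_{l-1}|=\frac{|W_{l^*,(l-1)^*}|}{\delta_l\delta_{l-1}}\ll\Phi(\theta).
\]
Summing these increments we get $\lambda_l\ll(l+1)\Phi(\theta)$, and then $S_l\ll(l+1)\Phi(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trib}]
By Corollary~\ref{cor:bonacci} the vector $\bb$ is independent. Apply Proposition~\ref{prop:cross} to the bases $(\beta_2,\dots,\beta_s)=(\varphi_2,q_1,\dots,q_t)$, for which $\kappa=1$. With $\bj=(j_2,\dots,j_s)$ and $\bt=(\theta_2,\dots,\theta_s)$ it gives
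\[
\sum_{n<N}\prod_{i=1}^sf_{i,x_i}(n)=\sum_{\Lambda(\bj)\le N}\sum_{\bt}\widehat\Delta_{\bj}(\bt)\sum_{n<N}f_{1,x_1}(n)\,e\big(n(\theta_2+\dots+\theta_s)\big)+O(N^\eps).
\]
By Lemma~\ref{lem:cyl} and Proposition~\ref{prop:cross} the terms with $\bt=0$ add up to $Nx_1\cdots x_s+O(N^\eps)$.

To the other terms we apply Lemma~\ref{lem:twist}, which is allowed by \eqref{eq:sep}. Fix $\bj$ and split the sum over $\bt\ne0$ and $\xi$ into the ranges
\[
T/2<|\bt|_{\bj}\le T,\qquad\beta_1^{-3/2}X<|\xi|_0\le X,
\]
where $T=1,2,4,\dots$ and $X=\beta_1^{3j_1/2}\ll\sqrt N$ with $j_1\in\N$. In such a range $|\xi|_{j_1}=1$. We use \eqref{eq:coeff}, and we apply Lemma~\ref{lem:dioph} to all $s$ bases and the tuples $(-\xi,\bt)$. For large $M$ the range contributes
\[
\ll(\log N)^3\,\Lambda(\bj)^{-1+\eps}\,T^{-M}X^{-1}\big(T^dX^2\Lambda(\bj)\big)^{1+\eps}\ll T^{-1}N^{1/2+4\eps}.
\]
Summing over $T$ and the $O((\log N)^s)$ choices of $j_1,\dots,j_s$ completes the proof.
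\end{proof}

\begin{example}
We have $\rho(1,3)=1.395\ldots$ and $\rho(1,4)=1.623\ldots$, so that $\kappa(1,3)=0.453\ldots$ and $\kappa(1,4)=0.261\ldots$ Hence
\[
D_N(H_{(\varphi_2,\varphi_3,\varphi_4)})\ll N^{-0.26},
\]
whereas $\kappa_0\le1/6$ in \eqref{eq:old}. For $m=2$ we have $\rho=a$. The non-unit $\beta(2,2)=1+\sqrt3$ thus gives $D_N(H_{(\varphi_2,\varphi_3,1+\sqrt3)})\ll N^{-0.31}$. Both bounds persist if any number of pairwise coprime odd integer bases is added.
\end{example}

\section{Final remarks and open questions}

The implied constants are ineffective because of the Subspace Theorem. If $\kappa=1$, the exponent in Theorem~\ref{thm:main} is clearly best possible. In the other cases we have not determined the true order of $D_N(H_{\bb})$, and we do not claim that our exponents are optimal.

A natural next goal is to replace $\kappa(a,m)$ by $\eta=-\log\max_l|\alpha_l|/\log\beta$. For $m=2$ the two numbers agree. For $\varphi_3$ we have $\eta=1/2$, which Theorem~\ref{thm:trib} reaches when the other bases have $\kappa=1$. We do not know an analogue of Lemma~\ref{lem:energy} for $m\ge4$.

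Lemma~\ref{lem:energy} itself cannot be improved: its growth rate is attained for $z_l=e(t\operatorname{Re}\alpha_2^l)$ with small $t\ne0$ and $(S_0,S_1,S_2)=(1,2,4)$. This suggests, although it does not prove, that an exponent beyond $1/2$ for $(\varphi_2,\varphi_3)$ requires showing that $\varphi_2G_k$ stays away from the integers for a positive proportion of the tribonacci numbers $G_k$. That problem resembles the open question whether the nonzero binary digits of $\sqrt2$ have positive density.

\end{document}
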